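\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\demi}{{\textstyle\frac12}}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Toroidal families: the error term in the second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11M06, 11T23, 11A07}
\keywords{Dirichlet $L$-functions, toroidal family, toric congruences,
determinant method}

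\begin{abstract}
Fouvry, Kowalski and Michel computed the average of
$L(\demi,\chi^a)L(\demi,\chi^b)$ over the characters modulo a prime,
with a small power saving. For $a+b\neq0$, we prove their formula
unconditionally with a much larger explicit exponent. If Bunyakovsky's
conjecture is true, this exponent is best possible whenever
$\gcd(a,b)\notin\{1,2,3,4,6\}$, and it is asymptotically best possible
as $b/a\to0$. The proof rests on new bounds for toric congruences in
small boxes.
\end{abstract}

\maketitle

\section{Introduction}

Toroidal families of $L$-functions were introduced by Fouvry, Kowalski
and Michel~\cite{FKM}. They are indexed by tuples of Dirichlet characters
subject to fixed multiplicative relations. The basic average attached to
such a family is
$$
\mcM_{a,b}(q)=\frac1{q-1}\sum_{\chi\mods q}L(\demi,\chi^a)L(\demi,\chi^b),
$$
where $q$ is prime and $a$, $b$ are fixed non-zero integers. This real
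number is unchanged when $(a,b)$ is replaced by $(b,a)$ or $(-a,-b)$, so
we always assume that $a\geq|b|$. We also assume that $a+b\neq0$ (see
Section~\ref{sec-related} for the other case), and we put
$$
d=\gcd(a,b),\qquad A=\frac ad,\qquad B=\frac{|b|}{d}.
$$
According to~\cite[Th.\,1.1]{FKM}, there is an absolute constant $c>0$
such that
\begin{equation}\label{eq-fkm}
\mcM_{a,b}(q)=\alpha(a,b)+O\bigl(q^{-c/(|a|+|b|)}\bigr),\qquad
\alpha(a,b)=\begin{cases}\zeta(\frac{A+B}2)&\text{if }ab<0,\\
1&\text{if }ab>0.\end{cases}
\end{equation}

This paper is concerned with the true size of the error term. Two
integers govern our answer. The first is
$$
D=\varphi(d)A.
$$
To define the second, let $\kappa=1$ if $ab<0$ and $\kappa=2$ if $ab>0$.
For $A\geq3$, we put
$$
E=\text{the least even integer}\ \geq\max(12,\,A+\kappa B+5).
$$
We put $E=2$ if $A=1$, and $E=4\kappa$ if $A=2$.

\begin{theorem}[Error term of the second toroidal moment]\label{th-1}
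Let $a\geq|b|\geq1$ with $a+b\neq0$, and let $\eps>0$. For all primes
$q$, we have
$$
\mcM_{a,b}(q)=\alpha(a,b)+O(q^{-\delta+\eps}),\qquad
\delta=\frac1{2\max(D,E)},
$$
where the implicit constant depends only on $a$, $b$ and $\eps$. In
particular:

\emph{(1)} If $d\notin\{1,2,3,4,6\}$, or if $d\in\{3,4,6\}$ and
$A\geq\kappa B+5$, then $\delta=1/(2D)$.

\emph{(2)} In all cases, we have
$$
\delta\geq\frac1{2D}\cdot\frac1{\min(4,\,1+10B/A)}.
$$
\end{theorem}

The exponent $1/(2D)$ is the natural limit. Recall Bunyakovsky's
conjecture: if $P\in\Zz[t]$ is irreducible over $\Qq$ with positive
leading coefficient, and $c_P$ is the gcd of its values, then $P(m)/c_P$
is prime for infinitely many $m\geq1$.

\begin{theorem}[Optimality]\label{th-2}
Suppose that $D\geq3$. If Bunyakovsky's conjecture holds, there are
infinitely many primes $q$ such that
$$
\mcM_{a,b}(q)-\alpha(a,b)\gg q^{-1/(2D)}.
$$
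\end{theorem}

We expect $1/(2D)$ to be admissible for every pair $(a,b)$. We do not
prove this when $D<E$, and in particular not when $a$ and $b$ are coprime.
However, taking $F\geq D$ in the next result shows that it can fail only
for a very sparse set of primes.

\begin{theorem}[Exceptional moduli]\label{th-3}
Let $a$, $b$, $\eps$ be as in Theorem~\ref{th-1}, and let $F\geq12$ be an
even integer. The inequality
$$
|\mcM_{a,b}(q)-\alpha(a,b)|\leq q^{-1/(2F)+\eps}
$$
holds for all but $O(Q^{2/(F-4)})$ primes $q\leq Q$.
\end{theorem}

The roles of $D$ and $E$ can be explained as follows. Call a pair $(m,n)$
of positive integers coprime to $q$ \emph{sporadic} if
$m^an^b\equiv1\mods q$, although the rational number $m^an^b$ is not
equal to $1$. We will prove the more precise formula
\begin{equation}\label{eq-secondary}
\mcM_{a,b}(q)=\alpha(a,b)+\Sigma_{a,b}(q)+O(q^{-1/(2E)+\eps}),\qquad
\Sigma_{a,b}(q)=\sum_{\substack{(m,n)\text{ sporadic}\\ m^An^B<q}}
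\frac1{\sqrt{mn}}.
\end{equation}
The secondary term $\Sigma_{a,b}(q)$ detects whether $q$ divides a small
value of a cyclotomic form, and it is $\ll q^{-1/(2D)+\eps}$. The
exponent in the remainder depends only on the ratio $a/b$.

\begin{remark}
(1) The estimates of~\cite[\S\,6]{FKM} lead to the exponent
$1/(24(a+b))$ if $ab>0$ and, after optimizing a parameter, to $1/(44a)$
if $ab<0$. For $(a,b)=(10,5)$, we replace $1/360$ by $1/16$, which equals
$1/(2D)$. For $(a,b)=(100,-1)$, we replace $1/4400$ by $1/212$, the limit
being $1/200$.

(2) Since $\max(D,E)\leq3(|a|+|b|)$, any $c<1/6$ is admissible
in~\eqref{eq-fkm}. If $ab<0$, then $\max(D,E)\leq|a|+|b|+8$, so any
$c<1/2$ is admissible once $|a|+|b|$ is large enough. Under Bunyakovsky's
conjecture, no $c>1/2$ has this property, as one sees by taking $b=-1$ in
Theorem~\ref{th-2}.
\end{remark}

Section~\ref{sec-related} describes earlier work, the origin of our
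tools, and the obstacle which remains. Section~\ref{sec-exp} records the
exponential sums that we need. The main work is in
Section~\ref{sec-count}, where we count solutions of toric congruences.
Section~\ref{sec-begin} reduces the moment to a sum over sporadic pairs,
and the last two sections prove the theorems.

\subsection*{Notation}
We write $\tau\in\{-1,1\}$ for the sign of $b$, so that
$(a,b)=d(A,\tau B)$. Note that $A>B$, except when $A=B=\tau=1$. Implicit
constants may depend on $a$, $b$, $\eps$, and on the integers $k$ and $F$
when these occur. We may and do assume that the prime $q$ is large in
terms of these parameters. The value of $\eps>0$ may change from one
estimate to the next. We put $e(z)=e^{2i\pi z}$ and
$$
\mathfrak g(\chi)=\frac1{\sqrt q}\sum_{x\in\Ff_q^\times}\chi(x)
e\Bigl(\frac xq\Bigr).
$$
A \emph{dyadic box} is a set $(M/2,M]\times(N/2,N]$ where $M,N\geq1$ are
powers of $2$. The homogeneous cyclotomic polynomial of order $j$ is
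denoted $\Phi_j(u,v)$.

\section{Related works and prospects}\label{sec-related}

Nothing in this section is needed for the proofs.

\begin{enumerate}
\item For $a+b=0$, the relevant congruences are linear. Munsch and
Shparlinski~\cite{MS} obtain in that case every exponent less than
$\min(1/(2\varphi(a)),1/8)$, with uniformity in $a$ (they write out the
case of even characters and odd $a$). Theorem~\ref{th-1} is the
counterpart of their exponent for non-linear congruences. Our use of
cyclotomic polynomials in Lemma~\ref{lm-smallest} follows the same idea
as~\cite[Lemma\,4.1]{MS}.

\item For $a+b\neq0$, we know of no earlier improvement
of~\eqref{eq-fkm}. Berta and zur Verth~\cite{BV} have proved twisted
versions. Fouvry, Kowalski, Michel and Sawin~\cite{FKMS} have studied
cubic moments, both for individual $q$ and on average over~$q$.
Like~\cite{FKM}, these papers treat toric congruences with a bound of
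Pierce~\cite[Th.\,4]{Pierce}, related to work of Heath-Brown~\cite{HB1}.
The averaging over $q$ in the proof of Theorem~\ref{th-3} is the divisor
switching also found in~\cite{FKMS} and~\cite{MS}.

\item We replace Pierce's bound by three estimates, each suited to a
different range. For a square box of side $X$, her bound is
$X^{11/12+\eps}$.

Proposition~\ref{pr-product} gives an exponent close to $2/3$ when $X$ is
a small power of $q$. We multiply solutions together until the Weil bound
becomes effective. Product sets were used in a similar way for subgroups
of $\Ff_q^\times$ by Bourgain, Konyagin and Shparlinski~\cite{BKS}, and
then in~\cite{MS}.

Proposition~\ref{pr-middle} gives the exponent $13/15$ for $X$ near
$q^{1/2}$. It keeps from Burgess's method, as in~\cite{HB1,Pierce}, the
splitting into classes modulo auxiliary primes, but it continues with
Siegel's lemma instead of exponential sums.

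Proposition~\ref{pr-small} handles the smallest boxes. It uses
Coppersmith's method~\cite{Cop} in the multivariate form of Jochemsz and
May~\cite{JM} (see also~\cite{FNP}); enlarging the set of monomials, as we
do for $ab>0$, is an idea of Boneh and Durfee~\cite{BD}. We then apply a
theorem of Bombieri--Pila type~\cite{BP}. Lifting a congruence in order
to apply such a theorem is a known strategy, see~\cite{CGOS,KM}.

\item The difficulty which remains is already visible for $b=-1$ and
$a\geq3$. By Proposition~\ref{pr-reduction}, the exponent $1/(2D)$ would
imply that $m^a\equiv n\mods q$ has $\ll N^{1-1/(2a)}q^\eps$ solutions
with $m\leq q^{1/a}N^{1-1/a}$ and $n\leq N$, for all $N\leq q^{1/(a+1)}$.
In these boxes, none of our estimates improves on the trivial bound
$O(N)$.
\end{enumerate}

\section{Exponential sums}\label{sec-exp}

For $\xi\in\Ff_q^\times$, we consider the curve
$$
C_\xi=\{(x,y)\in(\Ff_q^\times)^2\,\mid\,x^Ay^{\tau B}=\xi\}.
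$$
For $u\in\Ff_q^\times$, the set of solutions of $x^ay^b=u$ is the
disjoint union of the $C_\xi$ with $\xi^d=u$.

\begin{lemma}\label{lm-weil}
For $\xi,u\in\Ff_q^\times$ and non-zero $(h_1,h_2)\in\Ff_q^2$, we have
\begin{gather}
\sum_{(x,y)\in C_\xi}e\Bigl(\frac{h_1x+h_2y}q\Bigr)\ll q^{1/2},
\label{eq-weil}\\
\frac1{q-1}\sum_{\chi\mods q}\mathfrak g(\chi^a)\mathfrak g(\chi^b)
\overline{\chi(u)}\ll q^{-1/2}.\label{eq-gauss}
\end{gather}
\end{lemma}

\begin{proof}
This is essentially contained in~\cite[\S\,3.2]{FKM}. Since $A$ and $B$
are coprime, $C_\xi$ has a point $(x_0,y_0)$, and
$t\mapsto(x_0t^B,y_0t^{-\tau A})$ is a bijection from $\Ff_q^\times$ to
$C_\xi$. The exponents $B$ and $-\tau A$ are non-zero, and they are
distinct because $a+b\neq0$. Hence the phase in~\eqref{eq-weil} is a
non-constant Laurent polynomial in $t$ of bounded degree, and Weil's
bound~\cite[(3.5.2)]{Del} applies. By orthogonality, the left side
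of~\eqref{eq-gauss} equals $q^{-1}\sum_{x^ay^b=u}e((x+y)/q)$, so the
second estimate follows from the first.
\end{proof}

\section{Counting solutions of toric congruences}\label{sec-count}

For real numbers $M,N\geq1$, let
$$
R(M,N)=\max_{\xi\in\Ff_q^\times}
|\{(m,n)\in\Zz^2\,\mid\,1\leq m\leq M,\ 1\leq n\leq N,\
(m,n)\mods q\in C_\xi\}|.
$$
In the proofs below, $\xi$ is a value achieving the maximum, and the
corresponding pairs $(m,n)$ are called \emph{solutions}.

\subsection{General bounds}

We begin with standard estimates.

\begin{lemma}\label{lm-easy}
For all $M,N\geq1$, we have
\begin{align}
R(M,N)&\ll\min(M,N)+MN/q,\label{eq-trivial}\\
R(M,N)&\ll MN/q+q^{1/2}(\log q)^2.\label{eq-complete}
\end{align}
If moreover $M,N<q$, then
\begin{align}
R(M,N)&\ll q^\eps(1+M^AN^B/q)&&\text{if }\tau=1,\label{eq-divisor}\\
R(M,N)&\ll q^\eps N^{1/2}(1+Mq^{-1/2})&&\text{if }(A,B,\tau)=(2,1,-1).
\label{eq-parabola}
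\end{align}
\end{lemma}

\begin{proof}
Each coordinate of a solution determines the other modulo $q$ up to at
most $A$ possibilities, which gives~\eqref{eq-trivial}. This
implies~\eqref{eq-complete} if $\max(M,N)\geq q$. Otherwise, we expand
the characteristic functions of the two intervals in additive characters
and apply~\eqref{eq-weil}.

If $\tau=1$, the integer $m^An^B$ takes at most $1+M^AN^B/q$ values, and
the divisor bound gives~\eqref{eq-divisor}.

In the last case, the congruence is $m^2\equiv\xi n\mods q$. For two
distinct solutions, the integer $m_1^2-m_2^2$ is non-zero, has absolute
value at most $M^2$, and is congruent to $\xi(n_1-n_2)$. It therefore
takes $\ll N(1+M^2/q)$ values, each of which arises from $\ll q^\eps$
pairs of solutions. This proves~\eqref{eq-parabola}.
\end{proof}

The next bound uses the fact that the curves $C_\xi$ are the cosets of a
group.

\begin{proposition}\label{pr-product}
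Let $k\geq1$ be an integer. If $MN\leq q^2$, then
$$
R(M,N)\ll q^\eps\bigl(MNq^{-1/k}+q^{1/(2k)}\bigr).
$$
\end{proposition}

\begin{proof}
The coordinatewise product of $k$ solutions lies in
$[1,M^k]\times[1,N^k]$ and reduces to a point of $C_{\xi^k}$. By the
divisor bound, each pair of integers is obtained in this way $\ll q^\eps$
times. Thus~\eqref{eq-complete} gives
$$
R(M,N)^k\ll q^\eps R(M^k,N^k)\ll q^\eps\bigl((MN)^k/q+q^{1/2}\bigr),
$$
and we take $k$-th roots.
\end{proof}

We will need to gain a power of $q$ over $(MN)^{1/2}$.
Proposition~\ref{pr-product} fails to do so when $MN$ is close to $q$,
and the following result fills this gap.

\begin{proposition}\label{pr-middle}
Suppose that $(A,B,\tau)\neq(2,1,-1)$ and $M,N<q$. With $X=\min(M,N)$ and
$Y=\max(M,N)$, we have
$$
R(M,N)\ll q^\eps\bigl(X^{3/5}Y^{4/15}+XY^{1/3}q^{-1/4}\bigr).
$$
\end{proposition}

\begin{proof}
Exchanging coordinates if necessary, we write the solutions as $(x,y)$
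with $x\leq X$ and $y\leq Y$. The congruence takes the form
$y^k\equiv\xi'x^l\mods q$, where $\xi'\in\Ff_q^\times$ and $(k,l)$ is
$(B,-\tau A)$ or $(A,-\tau B)$. By our assumptions, $\theta=l/k$ is not
$0$, $1$ or $2$, and this remains true in $\Ff_q$ since $q$ is large.

Select $Z\gg R(M,N)$ solutions whose first coordinates are distinct. Then
$Z\leq X<q$, and we may assume that $Z\geq(\log q)^3$.

\textbf{Step 1.} Let $p$ be a prime in $(Z/16,Z/8]$. Discard the selected
solutions with $p\mid x$. Arrange the others in disjoint quadruples
$(x_i,y_i)_{1\leq i\leq4}$ with $x_1\equiv\cdots\equiv x_4\mods p$,
leaving out at most $3p\leq3Z/8$ of them. There are $\gg Z/\log q$ primes
$p$, and each solution is discarded for $O(\log q)$ of them. Hence the
set $\mathcal Q$ of pairs formed by a prime $p$ and one of its quadruples
satisfies
\begin{equation}\label{eq-many}
|\mathcal Q|\gg Z^2/\log q.
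\end{equation}
An element of $\mathcal Q$ is determined by the reduced fraction $x_1/p$.

To each element of $\mathcal Q$ we attach two vectors
$\mathbf h,\mathbf c\in\Zz^4$. The first is given by $h_i=(x_i-x_1)/p$.
We have $h_1=0$ and $|h_i|\leq16X/Z$, and the $h_i$ are distinct
modulo~$q$. The second is a primitive vector with
$$
c_1y_1+\cdots+c_4y_4=0,\qquad |c_i|\ll Y^{1/3},
$$
which exists by the pigeonhole principle (Siegel's lemma). There are
$\ll(X/Z)^3Y^{4/3}$ possibilities for $(\mathbf h,\mathbf c)$.

\textbf{Step 2.} We claim that, for given $(\mathbf h,\mathbf c)$, the
class $z_0\in\Ff_q$ of $x_1/p$ takes $O(1)$ values. Define a polynomial
$\Psi$ over $\overline{\Ff}_q$ by
$$
\Psi(T_1^k,\ldots,T_4^k)=\prod_{\zeta_1^k=\cdots=\zeta_4^k=1}
(c_1\zeta_1T_1+\cdots+c_4\zeta_4T_4).
$$
It is homogeneous and vanishes at $(y_1^k,\ldots,y_4^k)$. In $\Ff_q$, we
have $z_0+h_i\neq0$ and $y_i^k=\xi'p^l(z_0+h_i)^l$. So $z_0$ is a zero of
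the rational function
$$
\psi(z)=\Psi\bigl((z+h_1)^l,\ldots,(z+h_4)^l\bigr).
$$
The degree of $\psi$ is bounded, so it suffices to show that $\psi\neq0$.

If $\psi=0$, then a separable extension of $\overline{\Ff}_q(z)$ contains
elements $w_i$ with $w_i^k=(z+h_i)^l$ and $\sum c_iw_i=0$. The derivation
$d/dz$ extends to this field, and $w_i'=\theta w_i/(z+h_i)$.
Differentiating $j$ times, we get
$$
\theta(\theta-1)\cdots(\theta-j+1)\sum_{i=1}^4\frac{c_iw_i}{(z+h_i)^j}=0
\qquad(0\leq j\leq3).
$$
The factors in front of the sums are non-zero, and the Vandermonde matrix
$((z+h_i)^{-j})$ is invertible. Hence $q$ divides every $c_i$, which is
impossible as $\mathbf c$ is primitive. The claim follows.

\textbf{Step 3.} The fractions $x_1/p$ lie in $(0,16X/Z]$, and two
distinct ones with the same class modulo $q$ differ by at least $q/Z^2$.
Each value of $z_0$ thus comes from $\ll1+XZ/q$ elements of $\mathcal Q$.
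Comparing with~\eqref{eq-many}, we find
$$
\frac{Z^2}{\log q}\ll\Bigl(\frac XZ\Bigr)^3Y^{4/3}\Bigl(1+\frac{XZ}q\Bigr).
$$
So either $Z^5\ll X^3Y^{4/3}\log q$ or $Z^4\ll X^4Y^{4/3}q^{-1}\log q$,
as required.
\end{proof}

For the smallest boxes, we will place the solutions on a few curves
defined over $\Zz$. The tool is the following version of Coppersmith's
method, which we prove with determinants.

\begin{lemma}\label{lm-copper}
Let $\Delta\subset[0,+\infty)^2$ be a convex polygon with integral
vertices, positive area and centroid $(U/3,V/3)$. Let $0<\eps<1$. There
is an integer $K=K(\Delta,\eps)$ such that the following holds for $q$
large enough in terms of $\Delta$ and $\eps$.

Let $f\in\Zz[x,y]$ have all its exponents in $\Delta$, and leading
coefficient $1$ for the lexicographic order. Let $X,Y\geq1$ satisfy
$X^UY^V\leq q^{1-\eps}$. Then some non-zero $g\in\Zz[x,y]$ with exponents
in $K\Delta$ vanishes at all $(x,y)\in\Zz^2$ such that
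$$
|x|\leq X,\qquad|y|\leq Y,\qquad f(x,y)\equiv0\mods q.
$$
\end{lemma}

\begin{proof}
Let $\Lambda_j=j\Delta\cap\Zz^2$ for $j\geq0$, let $r=|\Lambda_K|$, and
let $3\sigma$ be the area of $\Delta$. Comparing sums with integrals, we
have
$$
\sum_{j=0}^{K-1}|\Lambda_j|=\sigma K^3+O(K^2),\qquad
\sum_{\mathbf e\in\Lambda_K}\mathbf e=\sigma K^3\,(U,V)+O(K^2),
$$
with implicit constants depending only on $\Delta$.

Let $\mathbf v\in\Delta$ be the leading exponent of $f$. By convexity,
the sets $j\mathbf v+\Lambda_{K-j}$ decrease as $j$ goes from $0$ to $K$.
For $\mathbf e\in\Lambda_K$, let $j(\mathbf e)$ be the largest $j\leq K$
with $\mathbf e\in j\mathbf v+\Lambda_{K-j}$. Writing
$\mathbf x^{\mathbf e}=x^{e_1}y^{e_2}$, put
$$
g_{\mathbf e}=\mathbf x^{\mathbf e-j(\mathbf e)\mathbf v}f^{j(\mathbf e)}.
$$
This polynomial has exponents in $\Lambda_K$ and leading term
$\mathbf x^{\mathbf e}$. The families $(g_{\mathbf e})$ and
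$(\mathbf x^{\mathbf e})$ are therefore related by a triangular matrix of
determinant $1$.

Let $P_1,\ldots,P_r$ be points as in the statement. The integer
$\det(P_i^{\mathbf e})=\det(g_{\mathbf e}(P_i))$ is divisible by $q^J$,
where
$$
J=\sum_{\mathbf e\in\Lambda_K}j(\mathbf e)=\sum_{j=1}^K|\Lambda_{K-j}|
=\sigma K^3+O(K^2).
$$
On the other hand, its absolute value is at most
$$
r!\,(X^UY^V)^{\sigma K^3+O(K^2)}\leq r!\,q^{(1-\eps)\sigma K^3+O(K^2)}.
$$
We fix $K$ large in terms of $\Delta$ and $\eps$. For $q$ large, the
determinant must then be zero. Hence the matrix $(P^{\mathbf e})$, with
one row for each of our points $P$, has rank less than $r$. A non-zero
integral vector in its kernel provides the coefficients of $g$.
\end{proof}

We also use the form of the Bombieri--Pila theorem for boxes with unequal
sides; see \cite[Th.\,15]{HB2}, and~\cite[Th.\,1]{BHB} with one side of
the box equal to $1$.

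\begin{theorem}[Heath-Brown; Browning and Heath-Brown]\label{th-bp}
Let $g\in\Zz[x,y]$ be absolutely irreducible and let $X,Y\geq2$. Let $T$
be the maximum of $X^iY^j$ over the monomials $x^iy^j$ occurring in $g$.
The number of integral zeros of $g$ with $|x|\leq X$ and $|y|\leq Y$ is
$$
\ll(XY)^\eps\exp\Bigl(\frac{\log X\log Y}{\log T}\Bigr),
$$
where the implicit constant depends only on $\eps$ and on the degree of
$g$.
\end{theorem}

The same bound holds if $g$ is only irreducible over $\Qq$. Indeed, if
$g$ factors over $\overline\Qq$, its rational zeros lie on two distinct
conjugate components, and B\'ezout's theorem bounds their number.

We now choose the polygon $\Delta$. If $\tau=-1$, it is the triangle with
vertices $(0,0)$, $(A,0)$, $(0,B)$. If $\tau=1$, it is the trapezoid with
vertices $(0,0)$, $(B,0)$, $(A,B)$, $(0,B)$. Its centroid is $(U/3,V/3)$,
where
\begin{equation}\label{eq-UV}
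(U,V)=\begin{cases}(A,B)&\text{if }\tau=-1,\\
\bigl(A+\frac{B^2}{A+B},\ 2B-\frac{B^2}{A+B}\bigr)&\text{if }\tau=1.
\end{cases}
\end{equation}
In the second case, $U-V=A(A-B)/(A+B)$. So for $A>B$, we have in both
cases
\begin{equation}\label{eq-UV2}
U+V=A+\kappa B,\qquad A\leq U\leq\tfrac32A,\qquad B\leq V\leq U-\tfrac12.
\end{equation}

\begin{proposition}\label{pr-small}
Suppose that $A>B$, that $M,N<q$ and that $M^AN^B\geq q$. With $U$ and
$V$ given by~\eqref{eq-UV}, we have
$$
R(M,N)\ll q^\eps MN^{1/A}\Bigl(\frac{N^V}q\Bigr)^{1/U}.
$$
\end{proposition}

\begin{proof}
Let $X=(q^{1-\eps}N^{-V})^{1/U}$. We have $X\leq M$, because
$M^UN^V\geq M^AN^B\geq q$. It is enough to prove that
$R(M,N)\ll q^\eps N^{1/A}M/X$. If $X<1$, this follows
from~\eqref{eq-trivial}. If $X\geq1$, we cover $[1,M]$ by $O(M/X)$
intervals $[m_0,m_0+X]$ with $m_0\in\Zz$, and we must show that each
contributes $\ll q^\eps N^{1/A}$ solutions.

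Lift $\xi$ to an integer, and let
$$
f=\begin{cases}(x+m_0)^A-\xi y^B&\text{if }\tau=-1,\\
(x+m_0)^Ay^B-\xi&\text{if }\tau=1.\end{cases}
$$
The exponents of $f$ lie in $\Delta$, and its leading coefficient is $1$
(ordering first by the degree in $x$). Its reduction $\bar f$ modulo $q$
is irreducible, since $A$ and $B$ are coprime. By Lemma~\ref{lm-copper}
with $Y=N$, the points $(m-m_0,n)$ coming from our solutions are zeros of
a non-zero integral polynomial of bounded degree. It suffices to count
those which are zeros of a given factor $g\in\Zz[x,y]$, primitive and
irreducible over $\Qq$. The reduction $\bar g$ is non-zero.

\textbf{Case 1.} If $\bar f$ does not divide $\bar g$, then $\bar f$ and
$\bar g$ have $O(1)$ common zeros in $\Ff_q^2$ by B\'ezout's theorem. Our
points are distinct modulo $q$, so there are $O(1)$ of them.

\textbf{Case 2.} If $\bar f$ divides $\bar g$, then $g$ has degree at
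least $A$ in $x$. We apply Theorem~\ref{th-bp} to the box $|x|\leq q$,
$|y|\leq2N$. Here $T\geq q^A$, so there are $\ll q^\eps N^{1/A}$ points.
\end{proof}

\subsection{The case of Theorems~\ref{th-1} and~\ref{th-3}}

We now combine these estimates.

\begin{theorem}\label{th-count}
Let $M,N\geq1$ with $MN\leq4q^{3/2}$.

\emph{(1)} If $F\geq12$ is an even integer and $MN\geq q^{1/F+2/(F-4)}$,
then
$$
R(M,N)\ll(MN)^{1/2}q^{-1/(2F)+\eps}.
$$

\emph{(2)} If $M^AN^B\geq q$, then
$$
R(M,N)\ll(MN)^{1/2}q^{-1/(2E)+\eps}.
$$
\end{theorem}

\begin{proof}
Write $M=q^\mu$, $N=q^\nu$, $s=\mu+\nu$ and $w=\mu-\nu$. We say that an
estimate \emph{saves} $\eta$ if it implies
$R(M,N)\ll(MN)^{1/2}q^{-\eta+\eps}$. If $s\geq3/2$,
then~\eqref{eq-complete} saves $1/4$, which is enough for both parts. So
we assume that $s\leq3/2$. Then~\eqref{eq-trivial} saves
$\min(|w|/2,1/4)$, and we may assume that $|w|<1/F$ in~(1) and $|w|<1/E$
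in~(2). In particular $M,N<q$.

When they apply, Proposition~\ref{pr-product},
Proposition~\ref{pr-middle} and~\eqref{eq-parabola} save respectively
\begin{gather}
\min\Bigl(\frac1k-\frac s2,\ \frac s2-\frac1{2k}\Bigr),\label{eq-s1}\\
\min\Bigl(\frac s{15}+\frac{|w|}6,\ \frac14-\frac s6\Bigr),\label{eq-s2}\\
\min\Bigl(\frac\mu2,\ \frac{1-\mu}2\Bigr).\label{eq-s3}
\end{gather}

We first prove~(1). The quantity~\eqref{eq-s1} is at least $1/(2F)$
exactly when $s$ belongs to
$$
I_k=\Bigl[\frac1k+\frac1F,\ \frac2k-\frac1F\Bigr].
$$
There is no gap between $I_{k+1}$ and $I_k$, for $k\geq2$, provided that
$$
F\geq\frac{2k(k+1)}{k-1}=2k+4+\frac4{k-1}.
$$
Let $k_0=(F-4)/2$. This condition holds for $k=2$ because $F\geq12$, and
for $3\leq k<k_0$ because $F\geq2k+6$. Hence
$$
I_2\cup\cdots\cup I_{k_0}=\Bigl[\frac1F+\frac2{F-4},\ 1-\frac1F\Bigr].
$$
Since $I_1$ contains $[13/12,3/2]$, only the range $11/12\leq s\leq13/12$
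is left. There, \eqref{eq-s2} is at least $11/180$. We also have
$5/12\leq\mu\leq7/12$, so that~\eqref{eq-s3} is at least $5/24$. One of
these two bounds always applies, and both exceed $1/24\geq1/(2F)$.

We now prove~(2), distinguishing four cases.

\textbf{Case 1.} Suppose that $A\geq3$. By~(1) with $F=E$, we may assume
that $s\leq1/E+2/(E-4)$. Put $G=V+U/A$ and $H=\max(U,G)$.
Proposition~\ref{pr-small} saves
$$
\eta=\frac s2-\mu-\frac{G\nu-1}U=\frac{2-Gs-(U-G)w}{2U}.
$$
Using the bounds for $s$ and $|w|$, and the identity $U+G+|U-G|=2H$, we
obtain
\begin{equation}\label{eq-eta}
U\Bigl(\eta-\frac1{2E}\Bigr)\geq1-\frac HE-\frac G{E-4}
=1-\frac{H+G}E-\frac{4G}{E(E-4)}.
\end{equation}
By~\eqref{eq-UV2} and the definition of $E$, we have $U+V\leq E-5$ and
$G\leq V+3/2$. It follows that
$$
U+G\leq E-\tfrac72,\qquad 2G\leq U+V+\tfrac52\leq E-\tfrac52,
$$
and in particular $H+G\leq E-5/2$. The right side of~\eqref{eq-eta} is
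therefore at least
$$
\frac5{2E}-\frac{2E-5}{E(E-4)}=\frac{E-10}{2E(E-4)}>0,
$$
and $\eta\geq1/(2E)$.

\textbf{Case 2.} Suppose that $A=1$, so $\tau=1$ and $E=2$. Since
$MN\geq q$, the bound~\eqref{eq-divisor} saves $1-s/2\geq1/4$.

\textbf{Case 3.} Suppose that $(A,B,\tau)=(2,1,-1)$, so $E=4$. If
$s\geq5/4$, we use~\eqref{eq-s1} with $k=1$. Otherwise
$\mu=(s+w)/2<3/4$, while $3\mu=(2\mu+\nu)+w>3/4$. So~\eqref{eq-s3} is at
least $1/8$.

\textbf{Case 4.} Suppose that $(A,B,\tau)=(2,1,1)$, so $E=8$. If
$s\geq9/8$, we use~\eqref{eq-s1} with $k=1$. Otherwise
$1/4-s/6\geq1/16$. Since $M^2N\geq q$, the bound~\eqref{eq-divisor} saves
$1-s-w/2$. Now
$$
15\Bigl(\frac s{15}+\frac{|w|}6\Bigr)+\Bigl(1-s-\frac w2\Bigr)\geq1,
$$
so either this saving or~\eqref{eq-s2} is at least $1/16$.
\end{proof}

\section{Beginning of the proof}\label{sec-begin}

As in~\cite{FKM}, we start from an unbalanced approximate functional
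equation. We treat even and odd characters together, so that the
solutions of $m^an^b\equiv-1\mods q$ cancel. This matters because these
solutions may be smaller than any sporadic pair when $d$ is even.

\begin{proposition}\label{pr-reduction}
We have
$$
\mcM_{a,b}(q)=\alpha(a,b)+
\sum_{\substack{(m,n)\ \mathrm{sporadic}\\ mn\leq q^{3/2}}}
\frac1{\sqrt{mn}}+O(q^{-1/4+\eps}).
$$
\end{proposition}

\begin{proof}
In this proof, $m$ and $n$ run over positive integers coprime to $q$. Let
$\chi$ be a character with $\chi^a$ and $\chi^b$ non-trivial, and let
$\pm$ be the sign of $\chi(-1)$. The function $L(s,\chi^a)L(s,\chi^b)$ is
entire, with conductor $q^2$ and gamma factor
$$
\gamma_\pm(s)=\pi^{-s}\Gamma\Bigl(\frac{s+t_1}2\Bigr)
\Gamma\Bigl(\frac{s+t_2}2\Bigr),
$$
where $t_1,t_2\in\{0,1\}$ are the parities of $\chi^a$ and $\chi^b$. Its
root number is $\omega_\pm\mathfrak g(\chi^a)\mathfrak g(\chi^b)$, with
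$\omega_\pm=i^{-t_1-t_2}$. By~\cite[Th.\,5.3]{IK}, we have
\begin{multline}\label{eq-afe}
L(\demi,\chi^a)L(\demi,\chi^b)=
\sum_{m,n}\frac{\chi(m^an^b)}{\sqrt{mn}}W_\pm\Bigl(\frac{mn}{q^{3/2}}\Bigr)\\
+\omega_\pm\mathfrak g(\chi^a)\mathfrak g(\chi^b)
\sum_{m,n}\frac{\bar\chi(m^an^b)}{\sqrt{mn}}
W_\pm\Bigl(\frac{mn}{q^{1/2}}\Bigr),
\end{multline}
where
$$
W_\pm(y)=\frac1{2i\pi}\int_{(3)}y^{-u}
\frac{\gamma_\pm(\demi+u)}{\gamma_\pm(\demi)}\frac{du}u.
$$
The only pole of the integrand with real part greater than $-1/2$ is at
$u=0$. Moving the contour gives, for any fixed $j\geq1$,
\begin{equation}\label{eq-W}
W_\pm(y)=1+O(y^{1/2-\eps})\quad(0<y\leq1),\qquad
W_\pm(y)\ll y^{-j}\quad(y\geq1).
\end{equation}

For the $O(1)$ characters with $\chi^a$ or $\chi^b$ trivial, both sides
of~\eqref{eq-afe} are $\ll q^{3/4+\eps}$, by the convexity bound and
by~\eqref{eq-W} respectively. Up to an error $O(q^{-1/4+\eps})$, we may
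therefore average the right side of~\eqref{eq-afe} over all $\chi$. We
detect parity with the factors $(1\pm\chi(-1))/2$.

By~\eqref{eq-gauss}, applied with $u=\pm m^an^b$, the average of the
second term is $\ll q^{-1/2}q^{1/4+\eps}$. By orthogonality, the average
of the first term is
$$
\sum_{m^an^b\equiv1\mods q}\frac{(W_++W_-)(mn/q^{3/2})}{2\sqrt{mn}}
+\sum_{m^an^b\equiv-1\mods q}\frac{(W_+-W_-)(mn/q^{3/2})}{2\sqrt{mn}}.
$$
We replace both $W_+$ and $W_-$ by the characteristic function of
$(0,1]$. By~\eqref{eq-W}, the terms with $mn>q^{3/2+\eps}$ are
negligible, and each of the others changes by $O(q^{-3/4+\eps})$.
By~\eqref{eq-complete}, applied to dyadic boxes and to at most $2d$
curves, there are $\ll q^{1/2+\eps}$ such terms. Hence
$$
\mcM_{a,b}(q)=\sum_{\substack{m^an^b\equiv1\mods q\\ mn\leq q^{3/2}}}
\frac1{\sqrt{mn}}+O(q^{-1/4+\eps}).
$$

It remains to evaluate the terms with $m^an^b=1$. If $\tau=1$, only
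$(1,1)$ occurs. If $\tau=-1$, these are the pairs $(r^B,r^A)$ with
$r^{A+B}\leq q^{3/2}$. Since $A+B\geq3$, such an $r$ is less than $q$,
and these pairs contribute $\zeta(\frac{A+B}2)+O(q^{-1/4})$.
\end{proof}

\section{Proof of Theorem~\ref{th-1}}

\subsection{The secondary term}

For positive integers $m$ and $n$, we put
\begin{equation}\label{eq-uv}
(u,v)=\begin{cases}(m^An^B,1)&\text{if }\tau=1,\\
(m^A,n^B)&\text{if }\tau=-1.\end{cases}
\end{equation}
Then $(m,n)$ is sporadic if and only if $q\nmid mn$, $u\neq v$ and
$q\mid u^d-v^d$.

\begin{lemma}\label{lm-smallest}
Every sporadic pair satisfies $mn\geq\frac12q^{1/D}$. Moreover,
$$
\Sigma_{a,b}(q)\ll q^{-1/(2D)+\eps}.
$$
\end{lemma}

\begin{proof}
If $(m,n)$ is sporadic, then $q$ divides $\Phi_j(u,v)$ for some
$j\mid d$. This integer is non-zero, since $u$ and $v$ are positive and
distinct. As $u,v\leq(mn)^A$, we get
$$
q\leq(u+v)^{\varphi(j)}\leq(2mn)^{A\varphi(d)},
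$$
which is the first assertion.

For the second, it suffices to consider the sporadic pairs with
$m^An^B<q$ which lie on a given curve $C_\xi$, with $\xi^d=1$. If
$\tau=1$, the integer $m^An^B$ is determined by $\xi$. So there are
$\ll q^\eps$ such pairs, and each contributes $\ll q^{-1/(2D)}$.

Suppose that $\tau=-1$. Our pairs lie in $O((\log q)^2)$ dyadic boxes,
each with $M^AN^B\ll q$. In one such box, the fractions $m^A/n^B$ are
$\ll M^A/N^B$ and congruent to each other modulo~$q$, so distinct ones
differ by at least $q/N^{2B}$. They therefore take
$\ll1+M^AN^B/q\ll1$ values. Working one prime at a time, we see that the
pairs of positive integers giving one of these values are the
$(m_0r^B,n_0r^A)$ with $r\geq1$, for some minimal pair $(m_0,n_0)$. This
minimal pair is itself sporadic. Hence each value contributes at most
$$
\zeta\Bigl(\frac{A+B}2\Bigr)\frac1{\sqrt{m_0n_0}}\ll q^{-1/(2D)},
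$$
and the lemma follows.
\end{proof}

\subsection{Conclusion of the proof}

In Proposition~\ref{pr-reduction}, the pairs with $m^An^B<q$ contribute
exactly $\Sigma_{a,b}(q)$. The other pairs lie on at most $d$ curves
$C_\xi$, and in $O((\log q)^2)$ dyadic boxes with $M^AN^B\geq q$ and
$MN\leq4q^{3/2}$. By Theorem~\ref{th-count}\,(2), they contribute
$$
\ll(\log q)^2\max_{M,N}\frac{R(M,N)}{\sqrt{MN}}\ll q^{-1/(2E)+\eps}.
$$
Since $E\geq2$, this proves~\eqref{eq-secondary}. With
Lemma~\ref{lm-smallest}, we obtain the asymptotic formula of
Theorem~\ref{th-1}.

We finally check the two assertions about $\delta$. We always have
$E\leq4A$. This is clear for $A\leq2$, and for $A\geq3$ the even integer
$4A$ is at least $12$ and at least $3A+3\geq A+2B+5$. If
$d\notin\{1,2,3,4,6\}$, then $\varphi(d)\geq4$, and so $E\leq D$. If
$d\in\{3,4,6\}$ and $A\geq\kappa B+5$, then $D=2A$ is even and at least
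$\max(12,A+\kappa B+5)$, so again $E\leq D$. This gives~(1).
Assertion~(2) follows from $D\geq A$, $E\leq4A$ and
$E\leq A+\kappa B+8\leq A+10B$.

\section{Proof of Theorems~\ref{th-2} and~\ref{th-3}}

\subsection{Proof of Theorem~\ref{th-2}}

Fix a prime $\ell$ not dividing $d$, and let
$$
P(t)=\begin{cases}\Phi_d(\ell^Bt^A,1)&\text{if }\tau=1,\\
\Phi_d(t^A,\ell^B)&\text{if }\tau=-1.\end{cases}
$$
This polynomial has degree $D$ and positive leading coefficient. A root
$\beta$ of $P$ satisfies $\beta^A=\rho\,\ell^{-\tau B}$ for some
primitive $d$-th root of unity $\rho$. Thus $\Qq(\beta)$ contains
$\Qq(\rho)$, a field in which $\ell$ is unramified. At a place above
$\ell$, with the valuation of $\ell$ normalized to be $1$, the valuation
of $\beta$ is $-\tau B/A$, a fraction in lowest terms. Hence
$[\Qq(\beta):\Qq(\rho)]\geq A$, and $P$ is irreducible over $\Qq$.

By Bunyakovsky's conjecture, $q=P(m)/c_P$ is prime for infinitely many
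$m\geq1$. We have $q\asymp m^D$, so $q\nmid m\ell$ when $m$ is large.
Since $\Phi_d(u,v)$ divides $u^d-v^d$, the pair $(m,\ell)$ is sporadic
for all large such $m$. The terms of the sum in
Proposition~\ref{pr-reduction} are positive, so we may keep only this
one, and we get
$$
\mcM_{a,b}(q)-\alpha(a,b)\geq\frac1{\sqrt{m\ell}}+O(q^{-1/4+\eps})
\gg q^{-1/(2D)},
$$
because $D\geq3$.

\subsection{Proof of Theorem~\ref{th-3}}

It is enough to count the exceptions with $Q/2<q\leq Q$, for $Q$ large.
Let $s_0=1/F+2/(F-4)$. By Proposition~\ref{pr-reduction} and
Theorem~\ref{th-count}\,(1), we have
$$
\mcM_{a,b}(q)-\alpha(a,b)=S(q)+O(q^{-1/(2F)+\eps/2}),\qquad
S(q)=\sum_{\substack{(m,n)\text{ sporadic}\\ mn<q^{s_0}}}\frac1{\sqrt{mn}}.
$$
An exceptional prime must therefore satisfy
$S(q)\gg Q^{-1/(2F)+\eps}$.

If a pair $(m,n)$ with $mn\leq Q^{s_0}$ is sporadic for $q$, then, in the
notation~\eqref{eq-uv}, $q$ divides the non-zero integer $u^d-v^d$. This
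integer has size $Q^{O(1)}$, so it has $O(1)$ prime factors larger than
$Q/2$. Consequently
$$
\sum_{Q/2<q\leq Q}S(q)\ll\sum_{mn\leq Q^{s_0}}\frac1{\sqrt{mn}}
\ll Q^{s_0/2}\log Q.
$$
The number of exceptions is thus
$\ll Q^{s_0/2+1/(2F)}=Q^{1/F+1/(F-4)}\leq Q^{2/(F-4)}$, which completes
the proof.

\end{document}
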